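# Holomorphic Sobolev spaces on compact symmetric spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thangavelu identified the image of the Sobolev space $H^m(X)$ of a compact symmetric space under the Segal–Bargmann transform with a Bergman space whose weight is built from time derivatives of the dual heat kernel. He controls these derivatives by Flensted-Jensen's reduction to complex groups. We replace that reduction by one observation: $(\Delta+a)e^{\tau\Delta}$ preserves positivity for large $a$, and therefore so do its powers. The proof needs no formula and no Gaussian estimate for the heat kernel, and it shows that the completion in the original statement is unnecessary. Two short supplements treat all real orders, smooth functions and distributions.

## 1. Introduction

### Setting

Let $U$ be a compact connected Lie group with an involution $\theta$, let $(U^\theta)_0\subset K\subset U^\theta$, and write $\mathfrak u=\mathfrak k\oplus\mathfrak p$. An inner product on $\mathfrak u$ invariant under $\operatorname{Ad}U$ and $\theta$ makes $X=U/K$ a compact symmetric space, of dimension $n$. The invariant measures on $U$ and $X$ have mass one. Let $L\ge0$ be minus the Laplacian of $X$, and give $H^\sigma(X)$ the norm $\|(1+L)^{\sigma/2}f\|_2$.

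Let $X_{\mathbb C}=U_{\mathbb C}/K_{\mathbb C}$, with base point $o$. Fix $t>0$ and put $T=2t$. The Segal–Bargmann transform $C_tf$ is the holomorphic extension of $e^{-tL}f$ to $X_{\mathbb C}$. Put
$$\mathcal H_t^\sigma=C_tH^\sigma(X).$$

The noncompact dual of $X$ is $Y=G\cdot o\cong G/K$, where $G=K\exp(i\mathfrak p)$. It is a homogeneous, simply connected $n$-manifold of nonpositive curvature. Let $\Delta\le 0$ be its Laplacian and $q_s$ its heat kernel with pole at $o$.

For $y=\exp Z\cdot o$ with $Z\in i\mathfrak p$, write $\sqrt y=\exp(Z/2)\cdot o$. Every point of $X_{\mathbb C}$ has the form $u\sqrt y$ with $u\in U$, and $y$ is unique up to the action of $K$. The invariant measure on $X_{\mathbb C}$ can be normalised so that
$$\int_{X_{\mathbb C}}h(z)\,dz=\int_Y\int_U h(u\sqrt y)\,du\,dy. \tag{1}$$
This is the classical polar integration formula [Fa, He]: the radial densities on $X_{\mathbb C}$ and $Y$ are $\prod\sinh^{m_\alpha}2\alpha(H)$ and $\prod\sinh^{m_\alpha}\alpha(H)$.

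For a $K$-invariant function $W$ on $Y$, define $W^\sharp(u\sqrt y)=W(y)$. Put $p_t=q_{2t}^\sharp$.

**Theorem 1.** *Let $P$ be a real polynomial of degree $m\ge0$ with positive leading coefficient, and let $w_P=P(\tfrac12\partial_t)p_t$.*

*(a) A holomorphic function $F$ on $X_{\mathbb C}$ belongs to $\mathcal H_t^m$ if and only if $\int|F|^2|w_P|\,dz<\infty$.*

*(b) For $f,g\in H^m(X)$,*
$$\int_{X_{\mathbb C}}C_tf\;\overline{C_tg}\;w_P\,dz=\langle P(L)f,g\rangle ,$$
*where the bracket is the $L^2$ pairing of $H^{-m}(X)$ with $H^m(X)$.*

*(c) For all sufficiently large $\delta$, the function $w_P+\delta p_t$ is positive everywhere.*

Thus, if $P>0$ on $[0,\infty)$, the Bergman space of the possibly signed weight $w_P$ is a Hilbert space. The map $C_t$ is unitary onto it from $H^m(X)$ with the norm $\|P(L)^{1/2}f\|_2$.

Theorem 1 contains Thangavelu's main theorem in all three of its forms [T1, Theorems 3.3–3.5]. His transform is $e^{-t|\rho|^2}C_t$ and his Sobolev norm is $\|(1+|\rho|^2+L)^{m/2}f\|_2$, where $\rho$ is the half-sum of the positive restricted roots with multiplicity.

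- Theorem 3.3 follows from (a) and (b). The choice $P(x)=(1+|\rho|^2+x)^m$ gives the isometry for his norm. The weight as printed there, $(1+\partial_t)^mp_t$, corresponds to $P(x)=(1+2x)^m$, which gives the same space and an equivalent norm.
- Theorem 3.4 says that $(\delta+\partial_t^m)p_t$ is, for large $\delta$, a positive weight defining $\mathcal H_t^m$. Apply (c) to $(2x)^m$, and (a) and (b) to $\delta+(2x)^m$.
- Theorem 3.5 defines the space by the positive weight and the inner product by the signed weight. Apply (a) to the former and (b) to the latter.

### Previous results

The case $m=0$ is due to Hall [Ha] for compact groups and to Stenzel [S] in general. Faraut [Fa] derived it from Lassalle's Gutzmer formula [La]. Hall and Lewkeeratiyutkul [HL] treated even orders on compact groups, where Gangolli's explicit formula [Ga] for $q_s$ is available.

For general $X$, the difficulty is to control the integrability and the sign of $P(\partial_s)q_s$. The only proof I know is that of [T1]. It uses Flensted-Jensen's theory [FJ] to write $q_s$ as an integral over $K_{\mathbb C}$ of the heat kernel of $U_{\mathbb C}/U$. It then applies Gangolli's formula, derives Gaussian bounds on the time derivatives, and concludes by a density argument. Sharper upper bounds on these derivatives are now known [FP], but they do not give the sign information in (c).

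### What is new

We expand $P(\partial_s)q_s$ in the functions $(\partial_s+a)^kq_s$. These are nonnegative, because the semigroup law reduces every $k$ to $k=1$. The case $k=1$ is a weak form of the Li–Yau inequality, and we include its short proof. Both integrability and (c) then follow from Taylor's formula in the variable $s$.

This removes the Flensted-Jensen reduction, Gangolli's formula, the spherical Fourier transform, the Gaussian estimates and the density argument. The analysis on $Y$ uses no root systems. Part (a) also sharpens [T1, Theorem 3.3], which identifies $\mathcal H_t^m$ only with the completion of the space defined by $|w_P|$.

Section 2 recalls, with proofs, the standard material behind the case $m=0$. **The new proof is Section 3.** Section 4 contains the supplements and is not needed for Theorem 1.

## 2. Standard preliminaries

### Fourier series

Let $\pi_\lambda$, $\lambda\in\Lambda$, be the irreducible unitary representations of $U$ with a $K$-fixed unit vector $e_\lambda$. This vector is unique up to a scalar. Put $d_\lambda=\dim\pi_\lambda$. Then $L^2(X)$ is the orthogonal sum of the spaces of functions
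$$g\cdot o\longmapsto\langle\pi_\lambda(g)e_\lambda,v\rangle ,$$
all of which are holomorphic on $X_{\mathbb C}$. Write $f_\lambda$ for the components of $f$, and $\|f_\lambda\|$ for their $L^2(X)$ norms. For holomorphic $F$, let $F_\lambda$ be the components of $F|_X$, extended to $X_{\mathbb C}$.

For $y=\exp Z\cdot o\in Y$, put
$$\varphi_\lambda(y)=\langle\pi_\lambda(\exp Z)e_\lambda,e_\lambda\rangle=\|\pi_\lambda(\exp (Z/2))e_\lambda\|^2 .$$
The Casimir operator of $\mathfrak u$ acts in $\pi_\lambda$ as a scalar $-\mu_\lambda$, so $\|d\pi_\lambda(Z)\|\le\sqrt{\mu_\lambda}\,|Z|$. It induces $-L$ on $X$ and $-\Delta$ on $Y$. Hence
$$Lf_\lambda=\mu_\lambda f_\lambda,\qquad \Delta\varphi_\lambda=\mu_\lambda\varphi_\lambda,\qquad 0<\varphi_\lambda(y)\le e^{\sqrt{\mu_\lambda}\,d(o,y)} .$$

Schur orthogonality and Cauchy–Schwarz give
$$\int_U|f_\lambda(u\sqrt y)|^2du=\|f_\lambda\|^2\varphi_\lambda(y),\qquad |f_\lambda(u\sqrt y)|^2\le d_\lambda\|f_\lambda\|^2\varphi_\lambda(y). \tag{2}$$
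The eigenvalue counting function of $L$ grows polynomially. So $C_tf=\sum e^{-t\mu_\lambda}f_\lambda$ converges locally uniformly on $X_{\mathbb C}$ for every distribution $f$. A holomorphic $F$ is determined by $F|_X$, and therefore lies in $\mathcal H_t^\sigma$ exactly when
$$\|F\|_\sigma^2:=\sum_\lambda(1+\mu_\lambda)^\sigma e^{T\mu_\lambda}\|F_\lambda\|^2<\infty. \tag{3}$$

Let $F$ be holomorphic and let $\chi$ be an irreducible character of $U$. The function $\chi(1)\int_U\chi(u)F(u^{-1}z)\,du$ is holomorphic in $z$. On $X$, and hence everywhere, it equals $F_\lambda$ if $\chi$ is the character of some $\pi_\lambda$, and zero otherwise. So $\sum F_\lambda(uz)$ is the Peter–Weyl series of $u\mapsto F(uz)$. Parseval's identity and (2) give Gutzmer's formula
$$\int_U|F(u\sqrt y)|^2du=\sum_\lambda\|F_\lambda\|^2\varphi_\lambda(y). \tag{4}$$
By (1) and Tonelli's theorem, every measurable $K$-invariant $W\ge0$ satisfies
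$$\int_{X_{\mathbb C}}|F|^2W^\sharp\,dz=\sum_\lambda\|F_\lambda\|^2\int_YW\varphi_\lambda . \tag{5}$$

### The heat semigroup on $Y$

The semigroup $S_s=e^{s\Delta}$ has a smooth positive kernel, and $S_sf(o)=\int_Yq_sf$. For bounded continuous $f$, the function $S_sf$ is a bounded solution of the heat equation, continuous up to $s=0$ [Gr].

The smooth function $\psi=(1+d(o,\cdot)^2)^{1/2}$ has $|\nabla\psi|\le1$. By Laplacian comparison, $\Delta\psi<B$ for some constant $B>0$. Thus $\beta_b=e^{b\psi+(b^2+Bb)s}$ is a strict supersolution for each $b>0$.

This gives the usual **maximum principle**: a subsolution that is continuous on $[0,\tau]\times Y$, at most $Ce^{b\psi}$, and nonpositive at $s=0$, is nonpositive throughout. Indeed, after subtracting $\varepsilon\beta_{b+1}$ it tends to $-\infty$ at infinity and cannot have a positive maximum.

In particular $S_s1=1$, and
$$\int_Ye^{b\psi}q_s\le e^{b+(b^2+Bb)s},\qquad \int_Y\varphi_\lambda q_s=e^{s\mu_\lambda}. \tag{6}$$
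To see this, note that the maximum principle gives $S_s\min(e^{b\psi},N)\le\beta_b$. For $b>2\sqrt{\mu_\lambda}$ it also gives
$$0\le e^{s\mu_\lambda}\varphi_\lambda-S_s\min(\varphi_\lambda,N)\le\beta_b/N,$$
because the initial difference lies between $0$ and $\varphi_\lambda^2/N$. Evaluate at $o$ and let $N\to\infty$.

Let $\mathcal B$ be the space of smooth real functions $f$ on $Y$ with $\Delta^kf$ bounded for every $k\ge0$. For $f\in\mathcal B$, uniqueness of bounded solutions gives $S_sf=f+\int_0^sS_r\Delta f\,dr$. Hence $S_s$ commutes with $\Delta$ on $\mathcal B$ and preserves $\mathcal B$.

## 3. Proof of Theorem 1

The first lemma is due to Li and Yau [LY]. The proof uses the coefficients of Bakry and Qian [BQ] and, as in [BL], the quantity $|\nabla h|^2/h$.

**Lemma 1.** *For each $\tau>0$ there is $a>0$ such that $(\Delta+a)S_\tau f\ge0$ whenever $0\le f\in\mathcal B$.*

*Proof.* Our $a$ will not depend on $f$. Replacing $f$ by $f+\varepsilon$ and letting $\varepsilon\to0$ at the end, we may assume $\inf f>0$. Choose $\kappa\ge0$ with $\operatorname{Ric}\ge-\kappa$, and put
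$$h=S_sf,\qquad E=|\nabla h|^2/h,\qquad \ell=\Delta\log h=(\Delta h-E)/h .$$
Bochner's formula gives
$$(\partial_s-\Delta)E=-2h\bigl(|\nabla^2\log h|^2+\operatorname{Ric}(\nabla\log h,\nabla\log h)\bigr)\le-\tfrac2n h\ell^2+2\kappa E .$$
Define
$$A(s)=\int_0^s2r(1+\kappa r)\,dr,\qquad D(s)=\frac n2\int_0^s(1+\kappa r)^2dr,\qquad Q=s^2E-A\,\Delta h-Dh .$$
Since $h$ and $\Delta h$ solve the heat equation,
$$(\partial_s-\Delta)Q\le-\tfrac2n s^2h\ell^2-A'h\ell-D'h=-\tfrac{2h}n\Bigl(s\ell+\tfrac n2(1+\kappa s)\Bigr)^2\le0 .$$

The functions $h$, $1/h$ and $\Delta h=S_s\Delta f$ are bounded. So is $\nabla h$, by the interior elliptic estimate $\|\nabla h\|_\infty\le C(\|h\|_\infty+\|\Delta h\|_\infty)$, which is uniform because all unit balls in $Y$ are isometric. Thus $Q$ is bounded on $[0,\tau]\times Y$ and tends to $0$ uniformly as $s\to0$.

The maximum principle gives $Q\le0$. Since $E\ge0$, we may take $a=D(\tau)/A(\tau)$. ∎

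**Lemma 2.** *Given $m\ge0$, there is $a>0$ such that the functions $W_k=(\partial_s+a)^kq_s\big|_{s=T}$, $0\le k\le m$, have the following properties.*

*(i) $W_k\ge0$.*

*(ii) $\int_YW_k\varphi_\lambda=(\mu_\lambda+a)^ke^{T\mu_\lambda}$.*

*(iii) For $k<m$ and every $\varepsilon>0$, there is a constant $C_\varepsilon$ with $W_k\le\varepsilon W_m+C_\varepsilon W_0$ on $Y$.*

*Proof.* Take $\tau=T/(2m+2)$ and the corresponding $a$ from Lemma 1. For $0\le f\in C_c^\infty(Y)$, $s\ge T/2$ and $0\le k\le m+1$,
$$\int_Yf\,(\partial_s+a)^kq_s=(\Delta+a)^kS_sf(o)=\bigl[(\Delta+a)S_\tau\bigr]^kS_{s-k\tau}f(o)\ge0 .$$
Hence, at every point $y\in Y$, the function $v(s)=e^{as}q_s(y)$ satisfies
$$v,\ v',\ \dots,\ v^{(m+1)}\ge0\qquad\text{on }[T/2,\infty). \tag{7}$$
Since $W_k(y)=e^{-aT}v^{(k)}(T)$, this proves (i).

For $k\le m$ and $T/2\le s\le2T$, (7) and Taylor's formula at $2T$ give
$$0\le v^{(k)}(s)\le v^{(k)}(2T)\le k!\,v(2T+1).$$
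By (6), the right side is integrable against $\varphi_\lambda$. We may therefore differentiate $\int_Ye^{as}q_s\varphi_\lambda=e^{(\mu_\lambda+a)s}$ under the integral sign $k$ times at $s=T$. This proves (ii).

Let $m\ge1$ and $0<\eta\le T/2$. By (7), both $v$ and $v^{(m)}$ are nonnegative and nondecreasing on $[T-\eta,T]$. Taylor's formula at $T$ therefore gives
$$\Bigl|\sum_{k<m}\frac{v^{(k)}(T)}{k!}(-\eta x)^k\Bigr|\le v(T)+\eta^mv^{(m)}(T)\qquad(0\le x\le1).$$
All norms on the polynomials of degree less than $m$ are equivalent, so the coefficients obey the same bound up to a constant depending only on $m$. Thus
$$\eta^kW_k\le C_m(W_0+\eta^mW_m).$$
Dividing by $\eta^k$ and taking $\eta$ small proves (iii). ∎

*Proof of Theorem 1.* Write $P(x)=\sum_{k\le m}c_k(x+a)^k$, so that $c_m>0$. Then $w_P=W^\sharp$, where $W=\sum c_kW_k$.

(a) By (i) and (ii),
$$|P(\mu_\lambda)|\,e^{T\mu_\lambda}\le\int_Y|W|\varphi_\lambda\le\sum_k|c_k|(\mu_\lambda+a)^ke^{T\mu_\lambda}.$$
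The middle term is thus always finite. It is comparable to $(1+\mu_\lambda)^me^{T\mu_\lambda}$ outside a finite set of $\lambda$. Apply (5) to $|W|$ and compare with (3).

(b) For $f\in H^m(X)$, (5) and (ii) give
$$\int|C_tf|^2W_k^\sharp\,dz=\sum_\lambda(\mu_\lambda+a)^k\|f_\lambda\|^2<\infty .$$
Multiply by $c_k$, sum over $k$, and polarise.

(c) By (iii) with $\varepsilon$ small, $\sum_{k<m}|c_k|W_k\le c_mW_m+CW_0$. Hence $W\ge-CW_0=-Cq_T$, and any $\delta>C$ works. ∎

## 4. Two supplements

This section uses only Section 2 and classical structure theory. It recovers the other characterisations of images in [T1].

### All real orders

Hall and Lewkeeratiyutkul [HL] proved the following for compact groups and nonnegative even integers $\sigma$. For positive fractional orders, [T2, §1] leaves open whether the image is a weighted Bergman space, even for groups. Up to equivalence of norms, it is.

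**Theorem 2.** *Write $|z|=|Z|$ for $z=u\exp Z\cdot o$ with $Z\in i\mathfrak p$. For every real $\sigma$ and all holomorphic $F$,*
$$\|F\|_\sigma^2\asymp\int_{X_{\mathbb C}}|F(z)|^2(1+|z|^2)^\sigma p_t(z)\,dz .$$

*Proof.* Put $R=\sqrt{1+\mu_\lambda}$. By (6), $d\nu=e^{-T\mu_\lambda}\varphi_\lambda q_T\,dy$ is a probability measure. Let $M_p=\int(\psi/R)^pd\nu$. Since $(\psi^2)^\sharp=1+4|z|^2$, formulas (3) and (5) reduce the theorem to $M_{2\sigma}\asymp1$, uniformly in $\lambda$. By Cauchy–Schwarz, $M_pM_{-p}\ge1$, so it suffices to bound $M_p$ above for every real $p$.

From $\varphi_\lambda\le e^{R\psi}$ and (6) we get $\int e^{R\psi}d\nu\le e^{CR^2}$. Jensen's inequality then gives $\int e^{\psi/R}d\nu\le e^C$. This bounds $M_p$ for $p\ge0$.

The same bound on $\varphi_\lambda$ gives $\nu\{\psi\le TR/2\}\le e^{T-TR^2/2}$. As $\psi\ge1$, for $p>0$ we obtain
$$M_{-p}\le(2/T)^p+R^pe^{T-TR^2/2}\le C_p .\qquad∎$$

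The particular weight for the order $-\sigma<0$ in [T1, Theorem 3.6] is $W^\sharp$, where $W=\Gamma(\sigma)^{-1}\int_0^T(T-s)^{\sigma-1}e^sq_s\,ds$. As in [T1], that result follows directly from (5), because (6) gives $\int_Y W\varphi_\lambda\asymp(1+\mu_\lambda)^{-\sigma}e^{T\mu_\lambda}$.

### Smooth functions and distributions

Let $\mathfrak a\subset i\mathfrak p$ be maximal abelian, of dimension $l$, and identify $\mathfrak a^*$ with $\mathfrak a$. Let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\alpha$ and closed chamber $\mathfrak a_+$. Put
$$\Phi(H)=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{\alpha(H)}{\sinh\alpha(H)}\Bigr)^{m_\alpha}.$$
Say that $F$ satisfies $(B_\sigma)$ if, for some $C$,
$$|F(u\exp H\cdot o)|^2\le C(1+|H|^2)^{-\sigma}\Phi(H)e^{|H|^2/2t}\qquad(u\in U,\ H\in\mathfrak a).$$

**Theorem 3.** *Let $F$ be holomorphic and $\sigma\in\mathbb R$. If $F\in\mathcal H_t^\sigma$, then $F$ satisfies $(B_\sigma)$. If $F$ satisfies $(B_{\sigma+n})$, then $F\in\mathcal H_t^\sigma$.*

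*Consequently, $F$ is the transform of a smooth function exactly when $(B_\sigma)$ holds for all $\sigma$. It is the transform of a distribution exactly when $(B_\sigma)$ holds for some $\sigma$.*

This contains [T1, Theorems 4.1–4.4]. The proofs there use the Anker–Ostellari heat kernel bounds, the estimates of [HL], and Poisson summation. None of these is needed here.

*Proof.* By Weyl group invariance we may take $H\in\mathfrak a_+$. By the Cartan–Helgason theorem [He, Ch. V], highest weights identify $\Lambda$ with a subset of $\mathfrak a_+$ contained in a lattice, and
$$\mu_\lambda=|\lambda+\rho|^2-|\rho|^2,\qquad 1+\mu_\lambda\asymp1+|\lambda|^2.$$
Put $\omega(H)=\prod_{\alpha\in\Sigma^+}(1+|\alpha(H)|)^{m_\alpha}$, so that $\omega(H)\le C(1+|H|)^{n-l}$. Weyl's dimension formula gives $d_\lambda\le C\omega(\lambda)$. Also $\Phi(H)\asymp\omega(H)e^{-2\rho(H)}$.

We first show that
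$$d_\lambda^{-1}e^{\lambda(H)}\le\varphi_\lambda(\exp H\cdot o)\le e^{\lambda(H)}. \tag{8}$$
The right side is the largest eigenvalue of the positive operator $\pi_\lambda(\exp H)$, which gives the upper bound.

For the lower bound, let $v$ be a unit highest weight vector. Let $G_0$ and $K_0$ be the identity components of $G$ and $K$. The Iwasawa decomposition gives
$$\langle\pi_\lambda(g)v,e_\lambda\rangle=\|\pi_\lambda(g)v\|\,\langle v,e_\lambda\rangle\qquad(g\in G_0).$$
By irreducibility, $\langle v,e_\lambda\rangle\ne0$. Since $(U,K_0)$ is also a symmetric pair, $e_\lambda$ spans the $K_0$-fixed vectors, and so $\int_{K_0}\pi_\lambda(k)v\,dk=\langle v,e_\lambda\rangle e_\lambda$. These identities give Harish-Chandra's integral formula, and hence
$$\varphi_\lambda(\exp H\cdot o)=\int_{K_0}\|\pi_\lambda(\exp H)\pi_\lambda(k)v\|\,dk\ge e^{\lambda(H)}\int_{K_0}|\langle\pi_\lambda(k)v,v\rangle|^2dk .$$
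For the inequality, pair with $v$ and use $|\langle\pi_\lambda(k)v,v\rangle|\le1$. The last integral equals $\operatorname{tr}(M^2)$, where $M$ is the $K_0$-average of the orthogonal projection onto $\mathbb Cv$. Since $M$ is self-adjoint with trace one, $\operatorname{tr}(M^2)\ge1/d_\lambda$. This proves (8).

*Necessity.* Put $\xi=\lambda+\rho-H/T$. By (2), (8) and Cauchy–Schwarz, and then completing the square,
$$\begin{aligned}|F(u\exp H\cdot o)|^2&\le\|F\|_\sigma^2\sum_\lambda d_\lambda(1+\mu_\lambda)^{-\sigma}e^{2\lambda(H)-T\mu_\lambda}\\&=\|F\|_\sigma^2\,e^{T|\rho|^2-2\rho(H)+|H|^2/T}\sum_\lambda d_\lambda(1+\mu_\lambda)^{-\sigma}e^{-T|\xi|^2}.\end{aligned}$$
Peetre's inequality gives
$$d_\lambda(1+\mu_\lambda)^{-\sigma}\le C\omega(H)(1+|H|^2)^{-\sigma}(1+|\xi|)^{n+2|\sigma|}.$$
The sum of $(1+|\xi|)^{n+2|\sigma|}e^{-T|\xi|^2}$ over a translate of a fixed lattice is bounded independently of the translate. This proves $(B_\sigma)$.

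*Sufficiency.* Fix $\lambda$ and take $H=T(\lambda+\rho)$. Keep only the $\lambda$ term of (4) at $y=\exp2H\cdot o$. Then (8) and $(B_{\sigma+n})$ give
$$(1+\mu_\lambda)^\sigma e^{T\mu_\lambda}\|F_\lambda\|^2\le Cd_\lambda\,\omega(\lambda)(1+|\lambda|)^{-2n}\le C(1+|\lambda|)^{-2l}.$$
This is summable over a lattice of rank $l$, so $F\in\mathcal H_t^\sigma$.

The final assertions follow from $C^\infty(X)=\bigcap_\sigma H^\sigma(X)$ and $\mathcal D'(X)=\bigcup_\sigma H^\sigma(X)$. ∎
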